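\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
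\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\kotimes}{\otimes\cdots\otimes}
\newcommand{\ktimes}{\times\cdots\times}

\begin{document}

\title{A Short Proof of Exact Tensor Completion by Incoherent Nuclear Norm Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan and Zhang showed that minimizing an incoherent nuclear norm recovers an incoherent $k$th order $d\ktimes d$ tensor with Tucker ranks at most $r$ from $O((r^{(k-1)/2}d^{3/2}+r^{k-1}d)(\log d)^2)$ random entries. We give a short proof of their theorem, for all dimensions, ranks and coherence parameters. The sample is cut into two halves. The first defines a least squares fit on the tangent space, and the second enters a single union bound over a net. Neither the golfing scheme nor multiscale counting is needed, and the only nonelementary tool is the matrix Chernoff inequality. The proof also lowers the requirement to $O(r^{(k-1)/2}d^{3/2}\sqrt{\log d}+r^{k-1}d\log d)$ entries.
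\end{abstract}

\section{Introduction}

A large multiway array can often be seen only through a small part of its entries. Tensor completion asks when that part determines the rest. Yuan and Zhang (2017) found a convex program that recovers an incoherent tensor of bounded rank from about $d^{3/2}$ entries, where $d$ is the side length, whatever the order of the tensor. The purpose of this paper is to give a much simpler proof of their theorem.

\subsection{Tensor completion}

Let $k\ge 2$ and let $\bT\in\R^{d_1\ktimes d_k}$ be a fixed nonzero tensor. We observe $\bT(\omega)$ for $\omega\in\Omega$, where $\Omega$ is chosen uniformly among the $n$-element subsets of $[d_1]\ktimes[d_k]$. Throughout,
\[
N=d_1\cdots d_k,\qquad d=(d_1+\cdots+d_k)/k .
\]
We write $\langle\cdot,\cdot\rangle$ for the entrywise inner product, $\|\cdot\|_\HS$ for its norm, and $\|\cdot\|_{\max}$ for the largest absolute entry. The standard basis vectors and tensors are $\be_a$ and $\be_\omega$.

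Let $\bP_j$ be the orthogonal projection of $\R^{d_j}$ onto the span of the mode-$j$ fibers of $\bT$. The Tucker ranks and the coherences of $\bT$ are
\[
r_j={\rm rank}(\bP_j),\qquad \mu_j=\frac{d_j}{r_j}\max_{a\in[d_j]}\|\bP_j\be_a\|_{\ell_2}^2\ \ge 1 .
\]

\subsection{Nuclear norm minimization}

For matrices, Cand\`es and Recht (2009) proved exact recovery by nuclear norm minimization, using a dual certificate defined by least squares. Gross (2011) and Recht (2011) shortened the analysis with the golfing scheme, which improves an approximate certificate over logarithmically many independent batches. Ding and Chen (2020) used fewer golfing steps and finished the construction on a single sample. Recently Hariri (2026) and Yan et al.\ (2026) reached the optimal sample size for matrices through moment estimates for polynomial certificates of logarithmic degree.

Yuan and Zhang (2016) carried the golfing scheme over to third order tensors. There the hard step is a bound on the spectral norm of a sparse random tensor. Such bounds are usually proved by splitting the test tensors according to the size of their entries; see Lucca and Pesenti (2026) and Zhou and Zhu (2026) for recent results. Ghadermarzy, Plan and Y{\i}lmaz (2017) obtained approximate recovery from fewer entries with other norms.

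\subsection{Incoherent nuclear norm minimization}

The following definitions are due to Yuan and Zhang (2017). Given $\delta_1,\ldots,\delta_k>0$, put
\[
\scrU_{ij}=\big\{\bu_1\kotimes\bu_k:\ \|\bu_\ell\|_{\ell_2}\le 1\text{ for all }\ell,\ \ \|\bu_\ell\|_{\ell_\infty}\le\delta_\ell\text{ for }\ell\ne i,j\big\}
\]
and $\scrU=\bigcup_{i<j}\scrU_{ij}$. The incoherent spectral and nuclear norms are
\[
\|\bX\|_\circ=\max_{\bU\in\scrU}\langle\bX,\bU\rangle,\qquad
\|\bX\|_\star=\max_{\|\bY\|_\circ\le1}\langle\bX,\bY\rangle ,
\]
where we suppress the dependence on the $\delta_\ell$. The set $\scrU$ is compact and symmetric and spans the space, so the unit ball of $\|\cdot\|_\star$ is its convex hull. The recovery program is
\begin{equation}\label{eq:program}
\min_{\bX}\|\bX\|_\star\qquad\text{subject to }\bX(\omega)=\bT(\omega)\text{ for all }\omega\in\Omega .
\end{equation}

\subsection{Outline}

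Theorem \ref{th:main} below contains the main theorem of Yuan and Zhang (2017, Theorem 3), with smaller logarithmic factors. Their proof is the only earlier one we know. It bounds the incoherent spectral norm of a sampled tensor by symmetrization, dyadic discretization and a count of supports at each scale. It then runs the golfing scheme, controlling the iterates in three norms.

Two observations replace these steps. First, an element of $\scrU$ has small entries in all modes but two, so its sum of squares over the sample is bounded once we count how often each pair of coordinates occurs. A self-normalized inequality needs only this sum of squares, and so one net at one scale is enough. Second, the bound on the sum of squares survives when we subtract a least squares fit computed from an independent sample. The same net therefore controls the least squares residuals, and no iteration is needed.

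Section \ref{sec:alg} proves the deterministic inequality that we use, and Section \ref{sec:large} proves the probabilistic estimates. Section \ref{sec:main} states and proves the recovery theorem. Section \ref{sec:dis} relates the proof to dual certificates. A standard covering argument is given in the Appendix.

\section{Subgradients of the Incoherent Nuclear Norm}
\label{sec:alg}

With $\bP_j^\perp=\bI-\bP_j$, define the orthogonal projections
\[
\calQ^0=\bP_1\kotimes\bP_k,\qquad
\calQ=\calQ^0+\sum_{j=1}^k\bP_1\kotimes\bP_j^\perp\kotimes\bP_k,\qquad
\calQ^\perp=\calI-\calQ .
\]
We call the range $\scrT$ of $\calQ$ the tangent space. Note that $\calQ^0\bT=\bT$ and $\calQ^\perp\bT=0$. A \emph{dual} of $\bT$ is a tensor $\bW_0$ such that
\[
\calQ^0\bW_0=\bW_0,\qquad \|\bW_0\|_\circ=1,\qquad \langle\bW_0,\bT\rangle=\|\bT\|_\star .
\]
The next result is Theorem 1 of Yuan and Zhang (2017). We prove it with their decomposition of $\calQ^\perp$, arranged in primal form. For inequalities of the type (\ref{eq:decomp}) for the usual nuclear norm, see Raskutti, Yuan and Chen (2019) and Guan, Jiang and Li (2025).

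\begin{theorem}\label{th:sub}
Suppose that $\delta_j\ge\max_a\|\bP_j\be_a\|_{\ell_2}$ for all $j$. Then $\bT$ has a dual, and for every dual $\bW_0$ and every tensor $\bDelta$,
\begin{equation}\label{eq:sub}
\|\bT+\bDelta\|_\star\ge\|\bT\|_\star+\langle\bW_0,\bDelta\rangle+\tbinom k2^{-1}\|\calQ^\perp\bDelta\|_\star .
\end{equation}
\end{theorem}

\begin{proof}
We show that every tensor $\bY$ satisfies
\begin{equation}\label{eq:decomp}
\|\calQ^0\bY\|_\star+\tbinom k2^{-1}\|\calQ^\perp\bY\|_\star\le\|\bY\|_\star .
\end{equation}
By convexity it suffices to bound the left side by $1$ when $\bY=\bu_1\kotimes\bu_k\in\scrU$. After relabeling the modes we may assume $\bY\in\scrU_{12}$. Put $\bp_\ell=\bP_\ell\bu_\ell$ and $\bq_\ell=\bP_\ell^\perp\bu_\ell$. Then $\|\bp_\ell\|_{\ell_\infty}\le\delta_\ell$, because $\bp_\ell(a)=\langle\bu_\ell,\bP_\ell\be_a\rangle$.

Expand $\bY=\bigotimes_\ell(\bp_\ell+\bq_\ell)$. The tensor $\calQ^\perp\bY$ is the sum of the terms with at least two factors $\bq_\ell$. Grouping them by the first two such positions gives $\calQ^\perp\bY=\sum_{i<j}\bY_{ij}$, where $\bY_{ij}$ has the factors $\bq_i$ and $\bq_j$, the factor $\bp_\ell$ at every other $\ell<j$, and the factor $\bu_\ell$ at every $\ell>j$. Since $\ell>j$ implies $\ell\ge3$, all factors of $\bY_{ij}$ outside modes $i,j$ obey the constraints of $\scrU_{ij}$. So do those of $\calQ^0\bY=\bp_1\kotimes\bp_k$. Hence
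\[
\|\calQ^0\bY\|_\star+\|\bY_{ij}\|_\star\le\|\bp_i\|_{\ell_2}\|\bp_j\|_{\ell_2}+\|\bq_i\|_{\ell_2}\|\bq_j\|_{\ell_2}\le\|\bu_i\|_{\ell_2}\|\bu_j\|_{\ell_2}\le1
\]
by the Cauchy--Schwarz inequality. Averaging over $i<j$ proves (\ref{eq:decomp}).

By (\ref{eq:decomp}), the self-adjoint map $\calQ^0$ is a contraction for $\|\cdot\|_\star$, and thus for $\|\cdot\|_\circ$. So $\calQ^0\bW$ is a dual whenever $\|\bW\|_\circ=1$ and $\langle\bW,\bT\rangle=\|\bT\|_\star$. For any dual we have $\|\calQ^0\bY\|_\star\ge\langle\bW_0,\bY\rangle$, and (\ref{eq:decomp}) with $\bY=\bT+\bDelta$ gives (\ref{eq:sub}).
\end{proof}

\section{Concentration of Sampled Inner Products}
\label{sec:large}

In this section $S=(\omega_1,\ldots,\omega_m)$ is a sequence of independent uniform points of $[d_1]\ktimes[d_k]$. Define
\[
\langle\bX,\bY\rangle_S=\frac Nm\sum_{t=1}^m\bX(\omega_t)\bY(\omega_t),\qquad \|\bX\|_S^2=\langle\bX,\bX\rangle_S ,
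\]
so that $\E\langle\bX,\bY\rangle_S=\langle\bX,\bY\rangle$. Let $\delta_j=\sqrt{\rho/d_j}$ for some $\rho\ge1$, fix $x>0$, and set
\[
\kappa=N\max_\omega\|\calQ\be_\omega\|_\HS^2,\qquad
\sigma^2=\rho^{k-2}\Big(2+\frac{k^2d^2x}{m}\Big),\qquad
y=x+2kd\log(5k).
\]
We call $S$ \emph{regular} if
\begin{align}
\tfrac12\|\bV\|_\HS^2\le\|\bV\|_S^2&\le2\|\bV\|_\HS^2&&\text{for all }\bV\in\scrT,\label{eq:R1}\\
\|\bU\|_S&\le\sigma&&\text{for all }\bU\in\scrU.\label{eq:R2}
\end{align}
Both conditions are easy to verify. The first is standard in matrix completion, and the counts used for the second also appear in Yuan and Zhang (2017).

\begin{lemma}\label{lm:regular}
If $m\ge8\kappa x$, then $S$ is regular with probability at least $1-k^2Ne^{-x}$.
\end{lemma}

\begin{proof}
We use the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) in the following form. Let $M_1,\ldots,M_m$ be independent positive semidefinite $D\times D$ matrices of norm at most $R$, with $\sum_t\E M_t=\bI$. Then $\sum_tM_t$ has an eigenvalue outside $[1/2,2]$ with probability at most
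\[
D(2/e)^{1/(2R)}+D(e/4)^{1/R}\le2De^{-1/(8R)} .
\]
Take $M_t\bV=(N/m)\langle\bV,\calQ\be_{\omega_t}\rangle\calQ\be_{\omega_t}$, acting on $\scrT$. The quadratic form of $\sum_tM_t$ is $\|\bV\|_S^2$, and we have $D\le N$ and $R=\kappa/m$. So (\ref{eq:R1}) fails with probability at most $2Ne^{-x}$.

For $i<j$, let $\nu_{ij}(a,b)$ be the number of $t$ for which $\omega_t$ has $i$th coordinate $a$ and $j$th coordinate $b$. It is binomial, with $\E e^{\nu_{ij}(a,b)}\le e^{2m/(d_id_j)}$. By Markov's inequality, outside an event of probability $\binom k2Ne^{-x}$ we have $\nu_{ij}(a,b)\le 2m/(d_id_j)+x$ for all $i,j,a,b$. Then each $\bU=\bu_1\kotimes\bu_k\in\scrU_{ij}$ satisfies
\[
\|\bU\|_S^2\le\frac Nm\Big(\prod_{\ell\ne i,j}\delta_\ell^2\Big)\sum_{a,b}\nu_{ij}(a,b)\,\bu_i(a)^2\bu_j(b)^2
\le\rho^{k-2}\,\frac{d_id_j}{m}\Big(\frac{2m}{d_id_j}+x\Big)\le\sigma^2 .
\]
Finally, $2+\binom k2\le k^2$.
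\end{proof}

Our deviation bound allows an arbitrary linear map to act on the test tensors.

\begin{theorem}\label{th:con}
Fix a tensor $\bA$, a linear map $\calR$ on tensors, and $B>0$. With probability at least $1-e^{-x}$ the following implication holds. If $\|\calR\bU\|_\HS\le B$ and $\|\calR\bU\|_S\le B$ for all $\bU\in\scrU$, then
\[
\langle\bA,\calR\bY\rangle_S-\langle\bA,\calR\bY\rangle\le4B\|\bA\|_{\max}\sqrt{Ny/m}\;\|\bY\|_\star\qquad\text{for all }\bY .
\]
\end{theorem}

The proof combines a self-normalized inequality of the kind studied by Bercu and Touati (2008) and Delyon (2009) with a product net, as used for random tensors by Tomioka and Suzuki (2014). The net is supplied by the next lemma, proved in the Appendix.

\begin{lemma}\label{lm:net}
There is a set $\scrN\subset\scrU$ with at most $(5k)^{2kd}$ elements such that $\phi(\bY)\le2\|\bY\|_\star\max_{\bU\in\scrN}\phi(\bU)$ for every linear functional $\phi$ and every tensor $\bY$.
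\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:con}]
By scaling we may assume $\|\bA\|_{\max}=N^{-1/2}$. For real $z$,
\[
e^{z-z^2/2}\le(1-z+z^2/2)^{-1}\le1+z+z^2/2 .
\]
The first inequality is $e^{-w}\ge1-w$, and the second, familiar from Catoni (2012), holds because the two quadratics have product $1+z^4/4$. Thus any bounded random variable $\xi$ satisfies $\E e^{\xi-\xi^2/2}\le\exp(\E\xi+\E\xi^2/2)$. For independent bounded $\xi_t$, Markov's inequality now shows that with probability at least $1-e^{-y}$,
\[
\sum_t(\xi_t-\E\xi_t)\le\frac12\sum_t(\xi_t^2+\E\xi_t^2)+y .
\]
For a fixed tensor $\bF$, take $\xi_t=\theta N\bA(\omega_t)\bF(\omega_t)$ with $\theta=B^{-1}\sqrt{y/m}$. Since $\xi_t^2\le\theta^2N\bF(\omega_t)^2$, division by $m\theta$ gives
\[
\langle\bA,\bF\rangle_S-\langle\bA,\bF\rangle\le\frac\theta2\big(\|\bF\|_S^2+\|\bF\|_\HS^2\big)+\frac y{m\theta} .
\]
With probability at least $1-|\scrN|e^{-y}\ge1-e^{-x}$, this holds for all $\bF=\calR\bU$ with $\bU\in\scrN$. Under the hypothesis of the implication the right side is at most $2B\sqrt{y/m}$, and Lemma \ref{lm:net} finishes the proof.
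\end{proof}

\section{Tensor Completion}
\label{sec:main}

We use the parameters of Yuan and Zhang (2017),
\[
r_*=\Big(\frac1{kd}\sum_{j=1}^kd_j\prod_{\ell\ne j}r_\ell\Big)^{1/(k-1)},\qquad
\mu_*=\frac{\kappa}{kr_*^{k-1}d},\qquad
\alpha_*=\sqrt{N/r_*}\;\|\bW_0\|_{\max},
\]
where $\bW_0$ is any fixed dual of $\bT$.

\begin{theorem}\label{th:main}
Let $\lambda_*\ge r_*^{-1}\max_j\mu_jr_j$ and $\delta_j=\sqrt{\lambda_*r_*/d_j}$. There is a constant $c_k$, depending only on $k$, with the following property. If $\beta>0$ and
\begin{equation}\label{eq:n}
n\ge c_k(1+\beta)\Big(\mu_*r_*^{k-1}d\log d+\alpha_*^2\lambda_*^{k-2}r_*^{k-1}d+\alpha_*\lambda_*^{k/2-1}r_*^{(k-1)/2}d^{3/2}\sqrt{\log d}\Big),
\end{equation}
then $\bT$ is the unique solution of (\ref{eq:program}) with probability at least $1-d^{-\beta}$.
\end{theorem}

There is nothing to prove when $d=1$, so we assume $d\ge1+1/k$. Then $\log d\ge1/(2k)$, and each of $1$, $\sqrt{\log d}$ and $\log d$ is at most $4k^2(\log d)^2$. Hence (\ref{eq:n}) follows from
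\[
n\ge4k^2c_k(1+\beta)\Big((\mu_*+\alpha_*^2\lambda_*^{k-2})r_*^{k-1}d+\alpha_*\lambda_*^{k/2-1}r_*^{(k-1)/2}d^{3/2}\Big)(\log d)^2,
\]
which is the condition of Yuan and Zhang (2017, Theorem 3).

\begin{proof}[Proof of Theorem \ref{th:main}]
Use the notation of Section \ref{sec:large} with $\rho=\lambda_*r_*$, $m=\lfloor n/2\rfloor$ and $x=\log(3k^2Nd^\beta)$. The condition on $\lambda_*$ gives $\rho\ge1$ and the hypothesis of Theorem \ref{th:sub}. We check at the end that (\ref{eq:n}) implies
\begin{equation}\label{eq:need}
m\ge8\kappa x\qquad\text{and}\qquad\varepsilon:=12\sigma\|\bW_0\|_{\max}\sqrt{Ny/m}<\tbinom k2^{-1}.
\end{equation}

Draw two independent samples $S_1$ and $S_2$, each of $m$ independent uniform points. Enlarge the set of drawn points to a set of size $n$ by adding points uniformly at random. The law of this set is invariant under all permutations of $[d_1]\ktimes[d_k]$, so we may take it to be $\Omega$; compare Recht (2011).

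Suppose that $S_1$ is regular. By (\ref{eq:R1}), $\langle\cdot,\cdot\rangle_{S_1}$ is positive definite on $\scrT$, so each tensor $\bX$ has a unique least squares fit and a residual,
\[
\calK\bX=\mathop{\rm arg\,min}_{\bV\in\scrT}\|\bX-\bV\|_{S_1},\qquad\calR\bX=\bX-\calK\bX .
\]
These maps are linear and depend only on $S_1$. As $\calK$ is an orthogonal projection for $\langle\cdot,\cdot\rangle_{S_1}$, we have $\calR\calQ=0$ and $\|\calK\bX\|_{S_1}\le\|\bX\|_{S_1}$. If $S_2$ is also regular, then (\ref{eq:R1}) and (\ref{eq:R2}) give, for all $\bU\in\scrU$,
\[
\|\calK\bU\|_{S_2}\le\sqrt2\,\|\calK\bU\|_\HS\le2\|\calK\bU\|_{S_1}\le2\|\bU\|_{S_1}\le2\sigma .
\]
Since $\|\bU\|_{S_2}\le\sigma$ and $\|\bU\|_\HS\le1\le\sigma$, both $\|\calR\bU\|_{S_2}$ and $\|\calR\bU\|_\HS$ are at most $3\sigma$. Apply Theorem \ref{th:con} to $S_2$, conditionally on a regular $S_1$, with $\bA=\bW_0$ and $B=3\sigma$. Together with Lemma \ref{lm:regular}, this shows that outside an event of probability $(2k^2N+1)e^{-x}\le d^{-\beta}$, both samples are regular and
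\begin{equation}\label{eq:key}
\langle\bW_0,\calR\bY\rangle_{S_2}-\langle\bW_0,\calR\bY\rangle\le\varepsilon\|\bY\|_\star\qquad\text{for all }\bY .
\end{equation}

Assume that this happens, and let $\bDelta\ne0$ vanish on $\Omega$. Because $\bDelta$ vanishes on $S_1$, its fit is zero, and
\[
\bDelta=\calR\bDelta=\calR\calQ^\perp\bDelta .
\]
In particular $\calQ^\perp\bDelta\ne0$. Because $\bDelta$ vanishes on $S_2$, inequality (\ref{eq:key}) with $\bY=\calQ^\perp\bDelta$ reads $-\langle\bW_0,\bDelta\rangle\le\varepsilon\|\calQ^\perp\bDelta\|_\star$. Theorem \ref{th:sub} now gives
\[
\|\bT+\bDelta\|_\star\ge\|\bT\|_\star+\Big(\tbinom k2^{-1}-\varepsilon\Big)\|\calQ^\perp\bDelta\|_\star>\|\bT\|_\star ,
\]
so $\bT$ is the unique solution.

It remains to check (\ref{eq:need}). Let $C=7k\log(5k)$ and $c_k=1000k^4C$. From $N\le d^k$ and $\log d\ge1/(2k)$ we get
\[
x\le C(1+\beta)\log d,\qquad y\le C(1+\beta)d .
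\]
Since $\kappa\ge{\rm tr}\,\calQ\ge1$, the first term of (\ref{eq:n}) forces $n\ge2$, so $m\ge n/3$. The same term then gives $8\kappa x\le24kCm/c_k\le m$. With $\gamma=\alpha_*\lambda_*^{k/2-1}r_*^{(k-1)/2}$, the other two terms give
\[
\varepsilon^2=144\Big(\frac{2\gamma^2y}{m}+\frac{k^2\gamma^2d^2xy}{m^2}\Big)
\le144\Big(\frac{6C}{c_k}+\frac{9k^2C^2}{c_k^2}\Big)<k^{-4}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}
\label{sec:dis}

The proof does not mention a dual certificate, but it contains one. Define $\bG$ by
\[
\langle\bG,\bY\rangle=\langle\bW_0,\calK\bY\rangle+\langle\bW_0,\bY-\calK\bY\rangle_{S_2} .
\]
This is the classical control variate estimate of $\langle\bW_0,\bY\rangle$. It uses only observed entries and is exact on $\scrT$, so $\bG$ is supported on $\Omega$ and $\calQ\bG=\bW_0$. Inequality (\ref{eq:key}) says that $\|\bG-\bW_0\|_\circ\le\varepsilon$. One can also view $\bG$ as one golfing step on $S_2$, followed by a least squares correction on $S_1$. Such corrections are well known, but they are commonly bounded by a worst case estimate once the error has been made polynomially small, as in Yan et al.\ (2026, Lemma 4). Here the first step and the correction are bounded together, which is why one step suffices.

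The factor $d^{3/2}$ comes from the term $k^2d^2x/m$ in $\sigma^2$, multiplied by the entropy $y$ of the net. We do not claim that it is necessary. For matrices it is not, and for $k=2$ the results cited in the Introduction are stronger than Theorem \ref{th:main}. Nor do we address the cost of solving (\ref{eq:program}).

\appendix

\section{Proof of Lemma \ref{lm:net}}

Fix $i<j$. The constraints on $\bu_\ell$ in $\scrU_{ij}$ define the unit ball $K_\ell$ of a norm on $\R^{d_\ell}$. Choose a maximal subset of $K_\ell$ whose points are more than $1/(2k)$ apart in this norm. The balls of radius $1/(4k)$ about its points are disjoint and lie in $(1+1/(4k))K_\ell$. Comparing volumes, it has at most $(4k+1)^{d_\ell}$ points. Let $\scrN$ consist of the tensor products of these points, over all $i<j$. Then $|\scrN|\le\binom k2(4k+1)^{kd}\le(5k)^{2kd}$.

Let $\phi$ attain its maximum $M$ over $\scrU$ at $\bU\in\scrU_{ij}$. Replace the factors of $\bU$ one at a time by nearest chosen points. By maximality, each replacement changes the tensor by an element of $(2k)^{-1}\scrU_{ij}$, and so lowers $\phi$ by at most $M/(2k)$. After $k$ replacements we reach a point of $\scrN$ at which $\phi\ge M/2$. Finally, $\phi(\bY)\le M\|\bY\|_\star$ because the unit ball of $\|\cdot\|_\star$ is the convex hull of $\scrU$. \qed

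\end{document}
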